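\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{THEOREM}
\newtheorem{cor}{COROLLARY}
\newtheorem{lem}{LEMMA}
\newtheorem{prop}{PROPOSITION}
\theoremstyle{definition}
\newtheorem{defn}{DEFINITION}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{{\mathcal E}^{\rm GP}}
\newcommand{\EL}{{\mathcal E}^{\rm LLL}}
\newcommand{\HL}{H_{\rm L}}
\newcommand{\Ho}{H_{\rm osc}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\FF}{{\mathcal F}}

\begin{document}

\title{\bf Instability of Multiple Vortices and Symmetry Breaking
in the Rotating Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in the two-dimensional Gross-Pitaevskii theory with a
harmonic trap, every symmetric vortex of degree at least two is
energetically unstable, for every positive coupling constant and every
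admissible angular velocity. This was conjectured by Seiringer. In any
trap whose restoring force dominates the centrifugal force the same
holds from degree three on, and three cannot be lowered to two. These
results sharpen Seiringer's theorem on the breaking of rotational
symmetry. For the harmonic trap we extend that theorem from ground
states to all local minimizers. We also determine the critical coupling
constant up to universal factors for all angular velocities, and find
its leading asymptotics at the largest one, where it vanishes linearly.
\end{abstract}

\section{Introduction}

A dilute two-dimensional Bose gas that rotates with angular velocity
$\Omega$ in a radial trap $V$ is modeled by the Gross-Pitaevskii (GP)
functional
\begin{equation}
\E[\phi]=\langle\phi|H_0\phi\rangle+a\int_{\R^2}|\phi|^4,\qquad
H_0=-\Delta-\Omega L+V(r),
\end{equation}
with $\|\phi\|_2=1$. Here $(r,\varphi)$ are polar coordinates,
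$L=-i\partial_\varphi$, and $a>0$ is the coupling constant. As in
\cite{S02}, the potential is non-negative and polynomially bounded, and
$0\le\Omega<\Omega_c$, where $\Omega_c$ is the supremum of all
$\tilde\Omega$ for which $V-\tilde\Omega^2r^2/4$ is bounded below.
Minimizers, called ground states, then exist. The harmonic trap
$V(r)=r^2$ has $\Omega_c=2$.

Although $\E$ is invariant under rotations, its ground states need not
be. Let
\begin{equation}
a_\Omega=\sup\{a:\ \mbox{some ground state is an eigenfunction of }L\}.
\end{equation}
The main theorem of Seiringer's paper \cite{S02} says that
$a_\Omega<\infty$ for $\Omega>0$. Its proof rests on the instability of
all vortex states $f(r)e^{in\varphi}$ with $n$ above some number
$N_\Omega$. For the harmonic trap, instability is obtained there for
$n\ge2$ when $\Omega<1+(1+a\int|\phi|^4)/(2n)$, and for
$n\ge 38/(2-\Omega)$ in general. The resulting bounds for
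$1\le\Omega<2$ have the form
\begin{equation}\label{old}
\pi(2-\Omega)\le a_\Omega\le
\frac{C}{(2-\Omega)^{2}}\ln^2\frac{2}{2-\Omega},
\end{equation}
and they leave open whether $a_\Omega$ tends to zero or to infinity as
$\Omega\to2$. Seiringer conjectured \cite[Sect.~7]{S02} that $n\ge2$
implies instability for all $\Omega$ and all $a>0$.

The symmetry breaking theorem was later carried over to three
dimensions \cite{S03}. Most other rigorous work concerns limiting
regimes. For $a\to\infty$ and $\Omega$ of order $a^{-1/2}\ln a$, ground
states were analyzed by Ignat and Millot \cite{IM06} and by Aftalion,
Jerrard and Royo-Letelier \cite{AJR11}; see \cite{CPRY11} for rapid
rotation in a disc. The Hessian at vortex states with small $a$ was
studied by Garc\'\i a-Azpeitia and Pelinovsky \cite{GP17}. For
$\Omega\to2$ the problem reduces to the lowest Landau level (cf.\
\cite{AB08}). Symmetric local and global minimizers of the reduced
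functional were investigated by G\'erard, Germain and Thomann
\cite{GGT19} and by Schwinte \cite{Sch23}. For numerical results and the
different question of dynamical stability we refer to \cite{KP12}. The
conjecture is in line with the physics literature \cite{CD99,L02}, but
we know of no proof that covers all values of the parameters.

In this paper we prove the conjecture. We also show that $N_\Omega=3$ is
admissible whenever
\begin{equation}\label{mono}
V\in C^1([0,\infty)),\qquad V'(r)\ge\tfrac12\Omega^2r,
\end{equation}
and that this value is optimal in the class (\ref{mono}). Some such
condition is needed, since anharmonic traps can support multiple
vortices \cite{L02}; about traps that violate (\ref{mono}) we prove
nothing new. For the harmonic trap we show further that no {\em local}
minimizer is an eigenfunction of $L$ if $a>C(2-\Omega)\Omega^{-6}$, and
we replace (\ref{old}) by
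\begin{equation}
\lim_{\Omega\to2}\frac{a_\Omega}{2-\Omega}=\frac{2\pi}{\nu_*}
\in\Big(4\pi,\frac{64\pi}5\Big].
\end{equation}
The number $\nu_*$ is a threshold of the lowest Landau level problem,
whose value we do not compute. Together with known results for small
$\Omega$, this shows that $a_\Omega$ is comparable to
$(2-\Omega)\Omega^{-2}\ln^2(4/\Omega)$ on the whole interval $(0,2)$.

Section \ref{sectvort} contains our main tool, a chain of identities
for the moments of a vortex profile, and settles the degrees $n\ge3$.
The more delicate degree two is treated in Section \ref{secttwo}.
Symmetry breaking is deduced in Section \ref{sectsymm}. Section
\ref{sectlll} collects facts about the lowest Landau level and gives
the example showing optimality of $N_\Omega=3$. The results on
$a_\Omega$ are proved in Section \ref{sectcrit}.

\section{Vortex states}\label{sectvort}

A normalized $\phi$ in the form domain of $H_0$ is {\em stationary} if
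\begin{equation}\label{station}
(H_0+2a|\phi|^2-\mu)\phi=0,
\end{equation}
in which case $\mu=\E[\phi]+a\int|\phi|^4$. The second variation at
$\phi$ is
\begin{equation}\label{defq}
Q(w)=\langle w|(H_0+4a|\phi|^2-\mu)w\rangle
+2a\,\Re\int\overline{\phi}^{\,2}w^2 .
\end{equation}
We use the notion of stability of \cite{S02}.

\begin{defn}[Stability]
A stationary state $\phi$ is called unstable if $Q(w)<0$ for some
$w\perp\phi$ in the form domain of $H_0$, and stable otherwise.
\end{defn}

Every local minimizer of $\E$ is stable. An {\em $n$-vortex} is a
stationary state with $L\phi=n\phi$; its profile is allowed to have
zeros. Complex conjugation changes $(n,\Omega)$ into $(-n,-\Omega)$. In
the proofs of this section and the next we can therefore take $n\ge0$,
provided we admit both signs of $\Omega$.

The radial part of an $n$-vortex is bounded and solves a linear ordinary
differential equation with real coefficients. Hence it is a multiple of
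the real solution that behaves like $r^n$ at the origin, and up to a
constant phase
\begin{equation}
\phi=\pi^{-1/2}r^ng(t)e^{in\varphi},\qquad t=r^2,
\end{equation}
with $g$ real and bounded. Fix $\omega>0$, and define $v$, $W$ and $k$
by
\begin{equation}
V=\omega^2t+4v(t),\qquad W=\frac a{2\pi}t^ng^2,\qquad
\mu+n\Omega=2\omega(n+1)+4k .
\end{equation}
We assume that $V\in C^1$ and $\dot v\ge0$, where the dot means $d/dt$.
Equation (\ref{station}) becomes
\begin{equation}\label{eqg}
t\ddot g+(n+1)\dot g=Ug,\qquad
U=\tfrac14\omega^2t-\tfrac12\omega(n+1)+v+W-k .
\end{equation}
Thus $\dot g(t)=t^{-n-1}\int_0^ts^nUg\,ds$, and $g$ is $C^1$ up to
$t=0$. Since $V$ tends to infinity and is polynomially bounded, $g$ and
$\dot g$ decay exponentially in $r$. This justifies the integrations by
parts below. In terms of $h=\dot g+\frac12\omega g$, Equation
(\ref{eqg}) reads
\begin{equation}\label{eqh}
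t\dot h+\big(n+1-\tfrac12\omega t\big)h=(W+v-k)g .
\end{equation}
For integers $j\ge0$ we introduce the following integrals over
$(0,\infty)$ with respect to $dt$:
\begin{align*}
M_j&=\int t^jg^2,& N_j&=\int t^jWg^2,& K_j&=\int t^{j+1}h^2,\\
D_j&=-2\int t^jgh,& S_j&=\int t^j(k-v)g^2,& P_j&=\int t^{j+1}\dot vg^2 .
\end{align*}
Then $M_j,N_j>0$ and $K_j,P_j\ge0$. Moreover,
\begin{equation}\label{dm}
M_n=1,\qquad D_j=jM_{j-1}-\omega M_j\quad(j\ge1).
\end{equation}

\begin{lem}[Moment identities]\label{momlem}
For all $j\ge0$,
\begin{align}
S_j&=K_j+N_j+\tfrac12(n-j)D_j,\label{id1}\\
(j+1)(n-j)D_j&=(n-j-1)(\omega D_{j+1}+N_j)
+2(2n-2j-1)K_j+2P_j.\label{id2}
\end{align}
\end{lem}

\begin{proof}
Let $Y$ be the left side of (\ref{eqh}). Integration by parts gives
\begin{equation}\label{yy}
\int t^jgY=-K_j-\tfrac12(n-j)D_j,\qquad
\int t^{j+1}hY=\big(n-\tfrac j2\big)K_j-\tfrac\omega2K_{j+1}.
\end{equation}
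The first integral equals $N_j-S_j$ by (\ref{eqh}), which is
(\ref{id1}). Next we use the Pohozaev type multiplier
$t^{j+1}\dot g=t^{j+1}(h-\frac12\omega g)$. When (\ref{yy}) is inserted
the terms containing $K_{j+1}$ cancel, and we find
\[
\big(n-\tfrac j2\big)K_j+\tfrac\omega4(n-j-1)D_{j+1}
=-\tfrac14(n+j+1)N_j+\tfrac12(j+1)S_j-\tfrac12P_j .
\]
Elimination of $S_j$ by means of (\ref{id1}) yields (\ref{id2}).
\end{proof}

The same moments appear when $Q$ is evaluated on
\[
w_j=\pi^{-1/2}r^jg(t)e^{ij\varphi},\qquad j\ge0,\ j\ne n.
\]
These functions are orthogonal to $\phi$, and the last term in
(\ref{defq}) vanishes for them. By (\ref{eqg}),
\[
(H_0+2a|\phi|^2-\mu)w_j
=(n-j)\pi^{-1/2}r^j(4\dot g+\Omega g)e^{ij\varphi}.
\]
Since $2a|\phi|^2=4W$, it follows that
\begin{equation}\label{qj}
\tfrac14Q(w_j)=N_j+\tfrac12(j-n)D_j+\tfrac14(j-n)(2\omega-\Omega)M_j .
\end{equation}

The idea of filling the vortex core with a radial perturbation occurs
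in \cite{CD99} and \cite[Thm.~1]{S02}. For the particular perturbation
$w_0$, the sign of $Q$ can be read off from Lemma \ref{momlem}.

\begin{thm}[Instability for $|n|\ge3$]\label{three}
Let $a>0$ and $0<\Omega<\Omega_c$, and suppose that (\ref{mono}) holds.
Then every $n$-vortex with $|n|\ge3$ is unstable.
\end{thm}

\begin{proof}
Take any $\omega>0$ with $2\omega\ge|\Omega|$ and $\dot v\ge0$; by
(\ref{mono}), $\omega=|\Omega|/2$ will do. Identity (\ref{id2}) with
$j=n-1$ gives $D_{n-1}\ge0$. For $j\le n-2$ all coefficients in
(\ref{id2}) are positive, so downward induction shows that $D_j>0$ for
these $j$. In particular $D_1>0$, because $n\ge3$. The case $j=0$ now
yields $nD_0>(n-1)N_0$, and by (\ref{qj})
\[
\tfrac14Q(w_0)\le N_0-\tfrac n2D_0<\tfrac12(3-n)N_0\le0 .\qedhere
\]
\end{proof}

\section{The doubly quantized vortex}\label{secttwo}

For $V(r)=r^2$ we always take $\omega=1$, so that $v=0$, $P_j=0$ and
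$S_j=kM_j$. Lemma \ref{momlem} with $j=n$ gives
\begin{equation}\label{atn}
N_n=k-K_n,\qquad D_{n+1}=-k-K_n,\qquad M_{n+1}=n+1+k+K_n .
\end{equation}
In particular $k>0$. Also $K_j>0$, since $h\equiv0$ would force
$W\equiv k$.

When $n=2$ and both $a$ and $2-\Omega$ are small, $Q(w_0)$ can be
positive. We shall combine $w_0$ and $w_4$, which in this limit are the
two coupled modes of the lowest Landau level (cf.\ \cite{GP17,GGT19}),
with the trial function of \cite[Thm.~2]{S02}. The latter goes back to
work of Hagan \cite{H82}; see also \cite{M95}.

\begin{thm}[Instability for $|n|\ge2$, harmonic potential]\label{two}
Let $V(r)=r^2$, $a>0$ and $0\le\Omega<2$. Then every $n$-vortex with
$|n|\ge2$ is unstable.
\end{thm}

\begin{proof}
For $n\ge3$ the preceding proof applies with $\omega=1$. Let $n=2$ and
$\theta=1-\Omega/2>0$.

{\em Step 1: Three trial functions.} For
$w=\pi^{-1/2}(p(t)+q(t)e^{4i\varphi})$ with real $p$ and $q$, we have
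$w\perp\phi$ and $\frac14Q(w)=F-\theta G$, where
\[
F=\int(p,q)\cdot\LL(p,q),\qquad G=\int(p^2-q^2),
\]
\[
\LL(p,q)=\Big(Tp+p+W(p+q),\ Tq+\frac4tq-q+W(p+q)\Big).
\]
Here $T=-t\partial_t^2-\partial_t+U$ and $U=\frac t4-\frac32+W-k$. We
identify $w$ with $(p,q)$ and choose
\[
e_1=(g,0),\qquad e_2=(2g+t\dot g,\ t\dot g),\qquad e_3=(0,-t^2g).
\]
The second components are $O(t)$ at the origin, so all three belong to
the form domain. From (\ref{eqg}) and its derivative we get
\[
Tg=2\dot g,\qquad T(t\dot g)=(U-t\dot U)g-4\dot g,\qquad
(T+4/t)(t^2g)=-2t^2\dot g .
\]
Together with $2W(g+t\dot g)=t\dot Wg$, this gives
\begin{align*}
\LL e_1&=(2h+Wg,\ Wg),\\
\LL e_2&=\big((W+\tfrac12-k)g+t\dot g,\ (W-\tfrac32-k)g-t\dot g\big),\\
\LL e_3&=(-t^2Wg,\ 2t^2h-t^2Wg).
\end{align*}
Now use $\int t^{j+1}g\dot g=-\frac12(j+1)M_j$,
$\int tWg\dot g=-\frac34N_0$ and $M_2=1$. The matrices of the two forms
with respect to $e_1,e_2,e_3$ are
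\begin{equation}\label{matf}
F=\begin{pmatrix}
N_0-D_0&N_0-kM_0&-N_2\\
N_0-kM_0&\frac12N_0+(\frac12-k)M_0&k-N_2\\
-N_2&k-N_2&N_4+D_4\end{pmatrix},
\end{equation}
\begin{equation}\label{matg}
G=\begin{pmatrix}
M_0&\frac32M_0&0\\ \frac32M_0&2M_0&-\frac32\\ 0&-\frac32&-M_4
\end{pmatrix}.
\end{equation}

{\em Step 2: Reduction of the moments.} Identity (\ref{id2}) with $j=1$
and $j=0$ says that $D_1=K_1$ and $2D_0=N_0+6K_0+K_1$. Then (\ref{id1})
gives $kM_0=\frac32N_0+4K_0+\frac12K_1$, and therefore
\begin{equation}\label{low}
N_0\le\tfrac23kM_0,\qquad
N_0-D_0=\tfrac13kM_0-\tfrac{13}3K_0-\tfrac23K_1 .
\end{equation}
By (\ref{dm}), $M_0=\frac12+\frac12D_2+D_1$. The Cauchy-Schwarz
inequality gives $|D_2|\le2\sqrt{K_1}$, so
\begin{equation}\label{m0}
M_0\le\tfrac12+\sqrt{K_1}+K_1 .
\end{equation}
For the higher moments we start from (\ref{atn}). Lemma \ref{momlem}
with $j=3$ gives $N_3=kM_3-K_3+\frac12D_3$ and $D_4=2D_3-N_3-3K_3$.
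Identity (\ref{id1}) with $j=4$ gives $N_4=kM_4-K_4+D_4$. With
$M_4=4M_3-D_4$ we obtain, in turn,
\begin{align}
N_3&=\tfrac52k+k^2+(k-\tfrac12)K_2-K_3,\nonumber\\
-D_4&=\tfrac92k+k^2+(k+\tfrac32)K_2+2K_3,\nonumber\\
M_4&=12+\tfrac{17}2k+k^2+(k+\tfrac{11}2)K_2+2K_3,\label{m4}\\
N_4+D_4&=3k+\tfrac{13}2k^2+k^3+(k^2+\tfrac72k-3)K_2+(2k-4)K_3-K_4.
\label{n4}
\end{align}

{\em Step 3: Combinations of $e_1$ and $e_2$.} For $\eps\ge0$, we infer
from (\ref{matf})--(\ref{low}) that
\begin{equation}\label{q12}
\tfrac14Q(e_1+\eps e_2)\le\alpha M_0-\tfrac{13}3K_0-\tfrac23K_1,
\end{equation}
where
\[
\alpha=\tfrac13k-\tfrac23k\eps+(\tfrac12-\tfrac23k)\eps^2
-\theta(1+3\eps+2\eps^2).
\]
Hence $\phi$ is unstable if $\alpha\le0$. For $\eps=1$ we have
$\alpha=\frac12-k-6\theta$, which disposes of the case $k\ge\frac12$.
For $k<\frac12$ we put $\eps=k$, so that
\begin{equation}\label{alpha}
\alpha=\tfrac13k-\tfrac16k^2-\tfrac23k^3-\theta(1+3k+2k^2).
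\end{equation}
It remains to treat the case that this number is positive. Then
$\alpha<\frac16$ and $\theta<\frac16$.

{\em Step 4: Adding $e_3$.} By (\ref{m0}),
\[
\alpha M_0-\tfrac23K_1\le\tfrac12\alpha+\alpha\sqrt{K_1}-\tfrac12K_1
\le\tfrac12(\alpha+\alpha^2)\le\tfrac7{12}\alpha .
\]
The matrix element of $F-\theta G$ between $e_1+ke_2$ and $e_3$ is
\[
-k+(1+k)K_2+\tfrac32\theta k\le-k+\tfrac32K_2+\tfrac32\theta k .
\]
Insert (\ref{m4}) and (\ref{n4}) into
$\frac14Q(e_3)=N_4+D_4+\theta M_4$. Since $k<\frac12$ and
$\theta<\frac16$, the coefficients of $K_2$ and $K_3$ are negative, and
thus
\[
\tfrac14Q(e_3)\le3k+\tfrac{13}2k^2+k^3
+\theta\big(12+\tfrac{17}2k+k^2\big)-K_4 .
\]
Combining these three bounds with (\ref{q12}) and (\ref{alpha}), we
arrive at
\begin{align*}
\tfrac14Q\big(e_1+ke_2+\tfrac15e_3\big)\le{}&
-k\Big(\frac{77}{900}-\frac{293}{1800}k+\frac{157}{450}k^2\Big)\\
&-\theta\Big(\frac{31}{300}+\frac{81}{100}k+\frac{169}{150}k^2\Big)
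-\Big(\frac{13}3K_0-\frac35K_2+\frac1{25}K_4\Big).
\end{align*}
The first bracket is positive for $k\le\frac12$, because
$293<4\cdot77$. The last one is positive because $K_2^2\le K_0K_4$ and
$(3/5)^2<4\cdot13/75$. Hence the right side is negative.
\end{proof}

\section{Symmetry breaking}\label{sectsymm}

Let $E_n(a)-n\Omega$ be the minimum of $\E$ on the subspace $L=n$. The
number $E_n(a)=E_{-n}(a)$ does not depend on $\Omega$. The critical
frequencies $\Omega_n(a)=E_{n+1}(a)-E_n(a)$, $n\ge0$, satisfy
\begin{equation}\label{crit}
\Omega_n\le(2n+1)\Omega_0,\qquad
\Omega_0(a)\le\frac{2\pi e}aE_1(a)
\Big(3+\Big[\ln\frac a{2\pi e^2}\Big]_+\Big),
\end{equation}
see \cite[Lemma 3 and Thm.~3]{S02}.

\begin{thm}[Symmetry breaking for ground states]\label{ground}
Let $a>0$ and $0<\Omega<\Omega_c$.
\begin{itemize}
\item[(i)] Under the condition (\ref{mono}), a ground state with
$L\phi=n\phi$ has $n\in\{0,1,2\}$. There is no such ground state if
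$\Omega>\max_{0\le j\le2}\Omega_j(a)$, and in particular none if
$\Omega>5\Omega_0(a)$.
\item[(ii)] For $V(r)=r^2$, a ground state with $L\phi=n\phi$ has
$n\in\{0,1\}$. There is no such ground state if
$\Omega>\max\{\Omega_0(a),\Omega_1(a)\}$.
\end{itemize}
\end{thm}

\begin{proof}
If $n<0$, complex conjugation lowers the energy. Theorems \ref{three}
and \ref{two} give the upper bounds on $n$. Finally, an $n$-vortex can
be a ground state only if $\Omega\le\Omega_n(a)$.
\end{proof}

A comparison of energies gives no information on metastable states. In
the harmonic trap these can be excluded as well, by perturbations of
higher angular momentum. (For the role of such surface modes in the
physics literature see \cite{A01}.) From now on we write
$\delta=2-\Omega$ and
\[
\chi_j=(\pi j!)^{-1/2}r^je^{ij\varphi}e^{-r^2/2},\qquad j\ge0 .
\]

\begin{thm}[Symmetry breaking for local minimizers]\label{local}
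Let $V(r)=r^2$ and $0<\Omega<2$. Put $\kappa=19\delta/(4-9\delta)$ if
$\delta\le\frac13$, and $\kappa=(16/\Omega)^3$ otherwise. If
\begin{equation}
a>\frac{9\pi}2\kappa(\kappa+2),
\end{equation}
then the vortex states of all degrees $n\in{\mathbb Z}$ are unstable, so
that no local minimizer of $\E$ is an eigenfunction of $L$. In
particular this holds for $a>C(2-\Omega)\Omega^{-6}$, with a universal
constant $C$.
\end{thm}

\begin{proof}
Let $\phi$ be a stable $n$-vortex. By Theorem \ref{two}, $|n|\le1$. We
shall only use that $Q(w)\ge0$ whenever $Lw=jw$ with $j>|n|$. Passing
from $fe^{-i\varphi}$ to the $1$-vortex $fe^{i\varphi}$ increases $Q(w)$
by $2\Omega\|w\|_2^2$ for such $w$. We may thus assume $n\in\{0,1\}$.

Let $\rho=t^ng^2$ and $\tau=3M_{n+1}$. Integrate the inequality
$\rho^2\ge2\rho\sigma-[\sigma]_+^2$ with $\sigma=2(\tau-t)/\tau^2$. This
gives $\int\rho^2\ge4/(9M_{n+1})$, a bound also used in \cite{S02}.
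Since $N_n=\frac a{2\pi}\int\rho^2$, we conclude from (\ref{atn}) that
\begin{equation}\label{ak}
a\le\frac{9\pi}2(k-K_n)(n+1+k+K_n)\le\frac{9\pi}2k(k+2).
\end{equation}
It is therefore enough to show that $k\le\kappa$.

Suppose first that $\delta\le\frac13$. We have
$H_0\chi_j=(2+j\delta)\chi_j$ and $\mu=2+n\delta+4k$. For $m\ge1$, the
condition $Q(\chi_{n+m})\ge0$ thus means that
\[
4k-m\delta\le4a\int|\phi|^2|\chi_{n+m}|^2.
\]
Sum the positive parts, using $\sum_j|\chi_j|^2=1/\pi$, the convexity of
$m\mapsto[4k-m\delta]_+$, and (\ref{ak}):
\[
\frac{8k^2}\delta-2k\le\sum_{m\ge1}[4k-m\delta]_+\le\frac{4a}\pi
\le18k(k+2).
\]
This is the inequality $k(4-9\delta)\le19\delta$.

For general $\Omega$, write Lemma \ref{momlem} with $j=n+m$, $m\ge0$, as
\begin{align}
kM_j&=K_j+N_j-\tfrac m2D_j,\label{up1}\\
m(j+1)D_j&=(m+1)(D_{j+1}+N_j)+2(2m+1)K_j.\label{up2}
\end{align}
If $mD_j\le0$, these identities imply
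$-D_{j+1}\ge N_j+K_j-\frac m2D_j=kM_j$. By induction, starting at $m=0$,
we obtain for all $m\ge1$
\[
D_j<0,\qquad M_j\ge-D_j\ge kM_{j-1},\qquad K_j\le kM_j .
\]
From $h^2\ge g\dot g+\frac14g^2$ we also have
$K_j\ge\frac14M_{j+1}-\frac12(j+1)M_j$. Inserting this and (\ref{dm})
into (\ref{up2}), and then using it once more, we find
\begin{align*}
(m+1)N_j&\le\tfrac12M_{j+1}+mj(j+1)M_{j-1}\\
&\le\Big(2k+j+1+\frac{mj(j+1)}k\Big)M_j .
\end{align*}
By (\ref{qj}), $Q(w_j)\ge0$ means that $m\Omega M_j\le2mjM_{j-1}+4N_j$.
Since $j\le m+1$, it follows that
\[
\Omega\le\frac{6m+10}k+\frac{8k}{m^2}+\frac6m\qquad\mbox{for all }m\ge1.
\]
Let $x=k^{1/3}$. If $x\ge8$, the choice $m=\lceil x^2\rceil$ gives
$\Omega\le14/x+6/x^2+16/x^3\le15/x$. If $x<8$, then $\Omega<16/x$ holds
trivially. In both cases $k\le(16/\Omega)^3$.
\end{proof}

\section{The lowest Landau level}\label{sectlll}

We shall need the two non-negative operators
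\[
\HL=-\Delta+r^2-2L-2,\qquad \Ho=\tfrac12(-\Delta+r^2-2).
\]
The kernel of $\HL$ is the lowest Landau level $\FF$. It has the
orthonormal basis $(\chi_j)$, and $\Ho=L$ on $\FF$. Since $\HL+2$ is a
magnetic Laplacian whose vector potential has modulus $r$,
\begin{equation}\label{sob}
\|u\|_4^2\le C\langle u|(\Ho+1)u\rangle
\le C'\langle u|(\HL+r^2+1)u\rangle .
\end{equation}
The form domain of $\Ho$ is compactly embedded in $L^2\cap L^4$. This
gives the following compactness property.
\begin{itemize}
\item[(C)] A normalized sequence with $\langle u|r^2u\rangle$ bounded
and $\langle u|\HL u\rangle\to0$ has a subsequence that converges to an
element of $\FF$, strongly in $L^2\cap L^4$ and weakly in the form
domain of $\Ho$.
\end{itemize}
For $\nu>0$ and normalized $u\in\FF$, let
\begin{equation}
\EL_\nu[u]=\nu\,\ell(u)+2\pi\|u\|_4^4,\qquad
\ell(u)=\langle u|Lu\rangle .
\end{equation}
Minimizers exist by (C). For $i+j=l+m$ one has
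\begin{equation}\label{four}
2\pi\int\overline{\chi_i\chi_j}\,\chi_l\chi_m
=\frac{(i+j)!}{2^{i+j}\sqrt{i!\,j!\,l!\,m!}},
\end{equation}
so that $\EL_\nu[\chi_0]=1$ and $\EL_\nu[\chi_1]=\nu+\frac12$. Define
the bounded forms on $L^2(\R^2)$
\[
B_n(u)=4\pi\int\big(2|\chi_n|^2|u|^2+\Re\,\overline{\chi_n}^{\,2}u^2\big)
-4\pi\|\chi_n\|_4^4\|u\|_2^2 .
\]
Let $u=c_1\chi_1+\psi$ be normalized, with $c_1>0$ and
$\psi=\sum_{j\ne1}c_j\chi_j$. As $\|\psi\|_4\le C\|\psi\|_2$ on $\FF$,
\begin{equation}\label{expand}
\EL_\nu[u]=\nu+\tfrac12+q_\nu(\psi)+O(\|\psi\|_2^3),
\end{equation}
where $q_\nu(\psi)=\nu\langle\psi|(L-1)\psi\rangle+B_1(\psi)$. By
(\ref{four}),
\[
q_\nu(\psi)=(1-\nu)|c_0|^2+(\nu+\tfrac12)|c_2|^2+\sqrt2\,\Re\,c_0c_2
+\sum_{j\ge3}(j-1)(\nu-\gamma_j)|c_j|^2,
\]
with $\gamma_j=(1-(j+1)2^{1-j})/(j-1)$. The largest of these numbers
are $\gamma_5=\gamma_6=\frac5{32}$. Consequently,
\begin{equation}\label{pos}
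q_\nu\ \mbox{is positive definite for}\ \tfrac5{32}<\nu<\tfrac12 .
\end{equation}

The local analysis just recalled is from \cite{GGT19}, and the global
minimality of $\chi_1$ for suitable $\nu$ is due to Schwinte
\cite{Sch23}. For completeness we prove the version that we need. The
first step is the pair angular momentum argument familiar from the
many-body problem (cf.\ \cite{PB01}).

\begin{lem}[Minimality of $\chi_1$]\label{lll}
There is a $\nu_*\in[\frac5{32},\frac12)$ such that $\chi_1$ does not
minimize $\EL_\nu$ for $\nu<\nu_*$, and is the only minimizer, up to a
phase, for $\nu_*<\nu<\frac12$.
\end{lem}

\begin{proof}
Let $A\chi_j=\sqrt j\chi_{j-1}$, and let
$R=\frac12(A_1-A_2)^*(A_1-A_2)$ be the relative angular momentum on
$\FF\otimes\FF$. On symmetric functions its eigenvalues are
$0,2,4,\dots$, and (\ref{four}) is the matrix of the projection $\Pi$
onto its kernel. Taking expectations in $u\otimes u$, we have
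$\langle R\rangle=\ell-|\langle u|Au\rangle|^2$, and therefore
\[
\EL_{1/2}[u]=\langle\Pi+\tfrac12R\rangle
+\tfrac12|\langle u|Au\rangle|^2\ge1 .
\]
Equality requires $\langle u|Au\rangle=0$ and $R(R-2)\,u\otimes u=0$. In
that case
\begin{align*}
\ell=\langle R(R-1)\rangle
&=\tfrac14\|A^2u\otimes u-2Au\otimes Au+u\otimes A^2u\|^2\\
&\ge\ell^2+\tfrac12\|A^2u\|_2^2 .
\end{align*}
Hence, up to a phase, $\chi_1$ is the only minimizer of $\EL_{1/2}$
with $\ell\ge1$.

Let $u$ minimize $\EL_\nu$ for some $\nu<\frac12$. Comparison with
$\chi_1$ gives
\begin{equation}\label{comp}
0\le\EL_{1/2}[u]-1\le(\tfrac12-\nu)(\ell-1),
\end{equation}
so $\ell\ge1$. As $\nu\to\frac12$, subsequences converge by (C) to
minimizers of $\EL_{1/2}$. The energies and the $L^4$ norms converge,
hence so does $\ell$. Thus $u\to\chi_1$ up to phases. With
$\Sigma=\sum_{j\ge3}(j-1)|c_j|^2$ we have
\[
0\le\ell-1=|c_2|^2-|c_0|^2+\Sigma,\qquad
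q_{1/2}(\psi)\ge\tfrac12|\overline{c_0}+\sqrt2c_2|^2
+\tfrac{11}{32}\Sigma .
\]
The first relation gives $|c_0|\le|c_2|+\Sigma^{1/2}$, whence
$(\sqrt2-1)|c_2|\le|\overline{c_0}+\sqrt2c_2|+\Sigma^{1/2}$. It follows
that $\|\psi\|_2^2+\ell-1\le Cq_{1/2}(\psi)$. By (\ref{expand}) and
(\ref{comp}), $\psi=0$ once $\nu$ is close enough to $\frac12$.

Since $\EL_\nu$ is affine in $\nu$, the values of $\nu$ for which
$\chi_1$ is a minimizer form an interval $[\nu_*,\frac12]$. We have just
seen that $\nu_*<\frac12$, and $q_{\nu_*}(\chi_5)\ge0$ gives
$\nu_*\ge\frac5{32}$. If $u$ is a minimizer at an interior point, the
affine function $\nu\mapsto\EL_\nu[u]-\nu-\frac12$ is non-negative on
the interval and vanishes at that point. It is then identically zero.
So $u$ minimizes $\EL_{1/2}$ and has $\ell=1$, which proves uniqueness.
\end{proof}

The forms $B_n$ also explain why Theorem \ref{two} needs more than
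(\ref{mono}). The mechanism is the one described by Lundh \cite{L02}
for weak coupling in anharmonic traps.

\begin{prop}[A stable $2$-vortex]
Let $\Omega=2$ and $V(r)=r^2+\eps r^{2s}$, so that (\ref{mono}) holds.
If the integer $s$ is large and $\eps>0$ is small, depending on $s$,
then there is a stable $2$-vortex for some $a>0$.
\end{prop}

\begin{proof}
Let $\tau_j=\langle\chi_j|r^{2s}\chi_j\rangle=(j+s)!/j!$,
$\beta=16\tau_2$ and $a=2\pi\beta\eps$. Let $\phi$ minimize $\E$ on the
subspace $L=2$. We have $H_0=2+\HL+\eps r^{2s}$. Comparison with
$\chi_2$ and (C) show that, as $\eps\to0$, $\phi\to\chi_2$ in
$L^2\cap L^4$ up to a phase, and that
$(\mu-2)/\eps\to\tau_2+4\pi\beta\|\chi_2\|_4^4$. For normalized $w$,
therefore,
\[
\eps^{-1}Q(w)=\langle w|(\eps^{-1}\HL+r^{2s}-\tau_2)w\rangle
+\beta B_2(w)+o(1)(1+\|w\|_4^2).
\]
Suppose that $\phi$ is unstable along a sequence $\eps\to0$. Then
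(\ref{sob}), (C) and Fatou's lemma produce a normalized
$u=\sum_{j\ne2}c_j\chi_j$ with
\begin{equation}\label{contra}
\sum_j(\tau_j-\tau_2)|c_j|^2+\beta B_2(u)\le0 .
\end{equation}
By (\ref{four}), the coefficients of $|c_0|^2$ and $|c_1|^2$ in $B_2(u)$
are $\frac14$ and $\frac34$, and the only mixed terms are $\Re\,c_0c_4$
and $\Re\,c_1c_3$. Hence
$B_2(u)\ge\frac18(|c_0|^2+|c_1|^2)-C_0\sum_{j\ge3}|c_j|^2$ with a
universal $C_0$. Moreover $\tau_j-\tau_2\ge s\tau_2/3$ for $j\ge3$. This
contradicts (\ref{contra}) if $s>48C_0$.
\end{proof}

\section{The critical coupling for $V(r)=r^2$}\label{sectcrit}

Theorem \ref{local} confines symmetric ground states to the region
$a=O(2-\Omega)$ as $\Omega\to2$. There the lowest Landau level takes
over, and we can identify the leading behavior of $a_\Omega$.

\begin{thm}[Asymptotics of $a_\Omega$]\label{limit}
For $V(r)=r^2$, and with $\nu_*$ as in Lemma \ref{lll},
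\begin{equation}
\lim_{\Omega\to2}\frac{a_\Omega}{2-\Omega}=\frac{2\pi}{\nu_*}.
\end{equation}
\end{thm}

\begin{proof}
Put $b=a/(2\pi)$. Since $H_0=2+\frac12\Omega\HL+\delta\Ho$,
\[
\frac{\E[\phi]-2}b=\frac\Omega{2b}\langle\phi|\HL\phi\rangle
+\frac\delta b\langle\phi|\Ho\phi\rangle+2\pi\|\phi\|_4^4 .
\]
Consider ground states $\phi$ along a sequence with $\delta\to0$ and
$\delta/b\to\nu\in(0,\infty)$. Use a minimizer of $\EL_\nu$ as a trial
function, and apply (C) and lower semicontinuity. We find that a
subsequence converges in $L^2\cap L^4$ to a minimizer of $\EL_\nu$, and
that $(\E[\phi]-2)/b\to\min\EL_\nu$.

Suppose that $\limsup a_\Omega/\delta>2\pi/\nu_*$. Then there are ground
states that are eigenfunctions of $L$, with $\delta\to0$ and
$\delta/b\to\nu<\nu_*$. Theorem \ref{local} guarantees that $\nu>0$. By
Theorem \ref{ground}, the limit of these states is $\chi_0$ or $\chi_1$,
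up to a phase. But $\EL_\nu[\chi_0]>\EL_\nu[\chi_1]>\min\EL_\nu$, a
contradiction.

For the lower bound, fix $\nu\in(\nu_*,\frac12)$ and let $b=\delta/\nu$.
It suffices to show that all ground states satisfy $L\phi=\phi$ when
$\delta$ is small. By Lemma \ref{lll} we can choose the phases so that
$\phi\to\chi_1$ in $L^2\cap L^4$, and then $(\mu-2)/b\to\nu+1$. Write
$\phi=\phi_1+\psi$, where $\phi_1$ is the projection onto $L=1$. This
projection is bounded on $L^4$, so $\phi_1\to\chi_1$ and $\psi\to0$ in
$L^4$. Take the real part of the inner product of (\ref{station}) with
$\psi$. Both $(H_0-\mu)\phi_1$ and $|\phi_1|^2\phi_1$ have angular
momentum one and drop out, which leaves
\[
\langle\psi|(H_0-\mu)\psi\rangle
+2a\int\big(2|\phi_1|^2|\psi|^2+\Re\,\overline{\phi_1}^{\,2}\psi^2\big)
=O(a\|\psi\|_4^3).
\]
If $\psi\ne0$ along a sequence $\delta\to0$, then $u=\psi/\|\psi\|_2$
satisfies
\[
\frac\Omega{2b}\langle u|\HL u\rangle+\nu\langle u|(\Ho-1)u\rangle
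+B_1(u)=o(1)(1+\|u\|_4^2).
\]
By (\ref{sob}) the hypotheses of (C) hold. The limit is a normalized
$u\in\FF$ with $u\perp\chi_1$ and $q_\nu(u)\le0$. This is impossible by
(\ref{pos}).
\end{proof}

We finally combine our bounds with what is known for slow rotation.

\begin{cor}[Order of magnitude of $a_\Omega$]
For $V(r)=r^2$ there are universal constants $c,C>0$ such that, for all
$0<\Omega<2$,
\begin{equation}
c\,\frac{2-\Omega}{\Omega^2}\ln^2\frac4\Omega\le a_\Omega\le
C\,\frac{2-\Omega}{\Omega^2}\ln^2\frac4\Omega .
\end{equation}
\end{cor}

\begin{proof}
For small $\Omega$ both bounds follow from earlier work. The upper one
is contained in \cite[Thm.~10]{S02}; it results from (\ref{crit}),
Theorem \ref{ground} and $E_1(a)=O(a^{1/2})$. For the lower one we use
\cite[Thm.~1.1]{AJR11}. After a rescaling of lengths by $(2a)^{1/4}$,
that theorem provides $a_0,c_0>0$ such that every ground state is radial
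if $a\ge a_0$ and $0\le\Omega\le c_0a^{-1/2}\ln a$.

For $\Omega$ bounded away from zero, the lower bound is
$a_\Omega\ge\pi(2-\Omega)$ from \cite[Thm.~10]{S02}, and the upper bound
follows from Theorem \ref{local}.
\end{proof}

\end{document}
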